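\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\ex}{{\bf E}}
\newcommand{\pr}{{\bf Pr}}
\newcommand{\eps}{\varepsilon}
\def\prk{P_r^{(k)}}
\def\olsrt{\tilde R_t}
\def\FL#1{\lfloor{#1}\rfloor}
\def\CL#1{\lceil{#1}\rceil}
\def\esub{\subseteq}

\title{Sharper bounds on the on-line size Ramsey number\\ of monotone tight paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The {\it monotone tight path} $\prk$ has $r$ ordered vertices, and its $m=r-k+1$
edges are the intervals of $k$ vertices. In the on-line Ramsey game, Builder
presents $k$-sets from an ordered vertex set, and Painter gives each one of $t$
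colors at once. Let $\olsrt(\prk)$ be the number of rounds Builder needs to force
a monochromatic $\prk$, and let $R$ be the corresponding vertex Ramsey number.
For $k\ge4$, P\'erez-Gim\'enez, Pra{\l}at, and West placed $\olsrt(\prk)$ between
$R/(k\lg R)$ and $R(\lg R)^{2+\eps}$.

We gain a factor of nearly $\lg R$ at each end, proving
$R(\lg R)^{-\eps}\le\olsrt(\prk)\le R(\lg R)^{1+\eps}$ when $k\ge4$ and $tm$ is
large, and also when $k=3$ and $t$ is large. The exponent $1$ cannot be lowered,
since it is attained for $k=3$ and $m=2$. For graphs we prove
$\olsrt(P_r^{(2)})\ge(m/40)^t$, which for fixed $t$ determines the value within a
factor $O(\log m)$.
\end{abstract}

\section{Introduction}

Ramsey theory asks how large a structure must be in order that each of its
colorings contains a monochromatic copy of a given target. Our targets are
{\it ordered hypergraphs}: the vertices are linearly ordered, and copies must
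preserve the order. The {\it monotone tight path} $\prk$ has vertex set
$[r]=\{1,\dots,r\}$, and its edges are the intervals of size $k$. We write
$m=r-k+1$ for its number of edges and $t$ for the number of colors. Always
$k,m,t\ge2$, and $\lg$ denotes the logarithm to base $2$.

The on-line problem goes back to Beck~\cite{Beck} and to Kurek and
Ruci\'nski~\cite{KR}. In each round Builder presents an edge and Painter colors
it. The {\it on-line size Ramsey number} $\olsrt(\prk)$ is the least number of
rounds in which Builder can force a monochromatic $\prk$. We regard vertices as
real numbers, so Builder can always insert a new vertex between two old ones.

The least number $R$ of vertices in a complete ordered hypergraph that forces
$\prk$ is known exactly. Let $Q_1$ be the disjoint union of $t$ chains with $m-1$
elements each, let $Q_{j+1}$ be the inclusion order on the down-sets of $Q_j$, and
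let $q_j=|Q_j|$. We identify $Q_2$ with $\{0,\dots,m-1\}^t$.

\begin{thm}[Moshkovitz and Shapira~\cite{MS}; see also~\cite{MSW}]
$R=q_k+1$.
\end{thm}

P\'erez-Gim\'enez, Pra{\l}at, and West~\cite{PPW} compared $\olsrt(\prk)$ with
$R$. For $k\ge4$ and large $tm$ they gave the bounds
\[
R/(k\lg R)\le\olsrt(\prk)\le R(\lg R)^{2+\eps};
\]
for $k=3$ their upper exponent is $2+\frac1{t-1}+\eps$. We know of no later
improvement for $k\ge3$.

For $k=2$, where $R=m^t+1$, they proved
$m^{t-1}/(3\sqrt t)\le\olsrt(P_r^{(2)})\le tm^{t+1}$. For fixed $t$ the best upper
bound is $O(m^t\log m)$, due to Fox, Pach, Sudakov, and Suk~\cite{FPSS}. Their
matching lower bound applies only when Builder works from left to right and always
joins the newest vertex to older ones. For the unrestricted game, Balogh, Clemen,
Heath, and Lavrov~\cite{BCHL} obtained the upper bound $O(m^t(\log m)^{t-1})$ and,
for $t=2$, the lower bound $\Omega(m\log m)$. In fact, for $t=2$ the bound
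$\Omega(m^2)$ follows from the on-line Erd\H{o}s--Szekeres theorem of Boyer et
al.~\cite{BNNPRS}. For $t\ge3$ a gap of more than a factor $m$ remained.

In Section~\ref{sec:graph} we prove $\olsrt(P_r^{(2)})\ge(m/40)^t$. Thus the value
is $m^{t+o(1)}$ for every fixed $t$. Our results on hypergraphs are stated for the
range
\begin{equation}\tag{$*$}
k\ge4\text{ is fixed and }tm\to\infty,\qquad\text{or}\qquad
k=3\text{ and }t\to\infty\text{ (with $m$ arbitrary)}.
\end{equation}
In Sections~\ref{sec:builder} and~\ref{sec:painter} we prove that throughout this
range
\[
R(\lg R)^{-o(1)}\le\olsrt(\prk)\le R(\lg R)^{1+o(1)}.
\]
For $k=3$ and fixed $t$, we also lower the upper exponent to
$1+\frac1{t-1}+o(1)$. The lower bound takes most of the work. Painter's strategy
in~\cite{PPW} uses only an antichain of $Q_k$ in order to cope with inserted
vertices, while ours uses nearly all of $Q_k$.

One would like to know the exact exponent of $\lg R$. In Section~\ref{sec:sharp}
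we prove $\olsrt(\prk)=R(\lg R)^{1+o(1)}$ when $m=2$, $k\in\{2,3\}$, and
$t\to\infty$, so the upper bound cannot be improved over the whole range $(*)$.
For $k\ge4$ we obtain this equality only under a hypothesis on random down-sets
that we have not been able to verify.

Two of our Painter strategies are random. This is harmless, since a Builder
strategy that always wins within $n$ rounds also wins for every outcome of
Painter's random choices.

\section{The graph case ($k=2$)}\label{sec:graph}

Painter will turn monochromatic paths into chains of random points. When the order
of the vertices is fixed in advance, the length of such chains is controlled by a
first moment computation (see Bollob\'as and Winkler~\cite{BW}). We use a
potential function to show that Builder gains only a constant factor by choosing
the order adaptively.

\begin{thm}\label{graph}
For $m=r-1$, always $\olsrt(P_r^{(2)})\ge(m/40)^t$.
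\end{thm}

\begin{proof}
When a vertex $v$ is first used, Painter draws an independent uniform point
$z(v)\in[0,1]^t$. An edge $uv$ with $u<v$ receives the color $i$ that maximizes
$z_i(v)-z_i(u)$; almost surely there is no tie. Fix a color $i$, and let
$y_j(v)=z_i(v)-z_j(v)$ for $j\ne i$. Each $y_j$ increases along any monotone path
in color $i$. The vector $y(v)$ lies in $[-1,1]^{t-1}$ and has density at most
$1$, since given $z_i(v)$ it is uniform on a unit cube.

Suppose that Builder can always win using at most $N$ vertices, where
$N\le2(m/40)^t$. Number the vertices in order of appearance, adding dummy vertices
to reach $N$. Let $n=m+1$, and fix a set $S$ of $n$ of these numbers. Let $E_s$ be
the event that each $y_j$ increases from left to right on the $s$ earliest
vertices of $S$.

Let $\psi(x)=(1+nx/2)^{-2}$. Writing $A=1+nu/2$ and $B=1+n(x-u)/2$, we have
$(AB)^{-2}=(A^{-1}+B^{-1})^2(A+B)^{-2}\le2(A^{-2}+B^{-2})\psi(x)$. Hence
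\begin{equation}\label{conv}
\int_0^x\psi(u)\psi(x-u)\,du\le\frac8n\,\psi(x).
\end{equation}
When $E_s$ holds, for each $j$ the $s$ values of $y_j$ cut $[-1,1]$ into $s+1$
gaps. Let $\Phi_s$ be the product of $\psi(x)$ over the lengths $x$ of all these
gaps, for all $j$. When $E_s$ fails, let $\Phi_s=0$.

The position of the next vertex of $S$ is chosen before its point is drawn. That
position determines, for each $j$, the gap in which $y_j$ must fall for $E_{s+1}$
to hold. By~\eqref{conv} and the bound on the density,
$\ex\Phi_{s+1}\le(8/n)^{t-1}\ex\Phi_s$. Also $\Phi_0\le4^{-(t-1)}$. When $E_n$
holds, the numbers $1+nx/2$ for the $n+1$ gaps in one coordinate have average less
than $2$, so $\Phi_n\ge4^{-(n+1)(t-1)}$. Therefore $\pr(E_n)\le(32/n)^{n(t-1)}$.

Summing over $i$ and $S$, the probability that Painter loses is at most
\[
t\left(\frac{eN\,32^{t-1}}{n^t}\right)^{n}\le t\cdot\frac e{16}\left(\frac45\right)^t<1,
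\]
a contradiction. Since each round uses at most two new vertices, the bound follows.
\end{proof}

\section{The hypergraph case: Builder's strategy}\label{sec:builder}

From now on, let $L=q_{k-1}$. We first record how $L$ compares with $R$.

\begin{lem}\label{growth}
For $j\ge2$, always $q_j/(q_{j-1}+1)\le\lg q_{j+1}\le q_j$. In the range $(*)$,
we have $q_{k-2}=L^{o(1)}$ and $\lg R=L^{1-o(1)}$.
\end{lem}

\begin{proof}
The poset $Q_j$ has $q_{j-1}+1$ ranks, and distinct subsets of one rank generate
distinct down-sets. This gives the lower bound, and the upper bound is immediate.
Thus $q_{j-1}=q_j^{o(1)}$ implies $\lg q_{j+1}=q_j^{1-o(1)}$, and hence
$q_j=q_{j+1}^{o(1)}$. If $t\to\infty$, then $q_1<tm=q_2^{o(1)}$. If $tm\to\infty$,
then $\lg q_3\ge m^{t-1}/t$ yields $q_2=q_3^{o(1)}$. Now use induction on $j$.
\end{proof}

Builder uses the labels of~\cite{MS,MSW,PPW}, in the following form. Tuples of
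vertices are always increasing, and juxtaposition denotes concatenation.

\begin{defn}
A $k$-tuple {\it reaches} the $p$th element of the $i$th chain of $Q_1$ if it is
the last edge of a monotone tight path with $p$ edges in color $i$. For
$0\le j<k$, a $j$-tuple $Y$ {\it reaches} $x\in Q_{k-j+1}$ if for each $w\in x$
there is a vertex $z$ such that $zY$ reaches $w$.
\end{defn}

A tuple that reaches an element also reaches all smaller elements, and it
continues to do so as edges are added. To raise the label of a vertex, the
strategy in~\cite{PPW} plays edges for every maximal element of that label. We
search instead for a single new element. The case $j=k-2$ below is the search used
for graphs in~\cite{FPSS}.

\begin{lem}\label{search}
Let $c_{k-1}=1$, let $c_{k-2}=t^2\ln m+1$, and let $c_j=(q_{k-j-1}+1)c_{j+1}$ for
$0\le j<k-2$. Suppose that a $j$-tuple $Y$ reaches $x$, and that $v$ lies to the
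right of $Y$ (to the right of all earlier vertices, if $j=0$). Within $c_j$
rounds, Builder can win or make $Yv$ reach an element of $Q_{k-j}-x$.
\end{lem}

\begin{proof}
We use induction on $k-j$. For $j=k-1$, write $x=(x_1,\dots,x_t)$. Builder plays
$Yv$ if it is not yet an edge. If its color is $i$, then it ends a path with
$x_i+1$ edges in color $i$. Either Builder wins or $Yv$ reaches an element outside
$x$.

For $j\le k-2$, Builder maintains an element $y\in Q_{k-j}$ reached by $Yv$,
initially the empty down-set. To {\it query} an element $y'\in x$, Builder chooses
$z$ such that $zY$ reaches $y'$ and applies the induction hypothesis. Within
$c_{j+1}$ rounds, Builder wins or $zYv$ reaches some $w\notin y'$. Builder then
adds $w$ and all elements below it to $y$.

If $j<k-2$, then Builder queries $y$ itself as long as $y\in x$. Each query wins
or enlarges the subset $y$ of $Q_{k-j-1}$, so at most $q_{k-j-1}+1$ queries occur.

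If $j=k-2$, then $x\esub\{0,\dots,m-1\}^t$. Let $C$ be the set of members of $x$
that are at least $y$; it is empty exactly when $y\notin x$. While
$C\ne\emptyset$, let $y'_i$ be the largest value such that fewer than $|C|/t$
members of $C$ have $i$th coordinate less than $y'_i$. Some member of $C$ is at
least $y'$, so $y'\in x$. Querying $y'$ wins or makes $y_i>y_i'$ for some $i$,
which removes at least $|C|/t$ members from $C$. Since initially $|C|\le m^t$, at
most $t^2\ln m+1$ queries occur.
\end{proof}

\begin{thm}\label{upper}
Always $\olsrt(\prk)\le(t^2\ln m+1)\prod_{i=2}^k(q_i+1)$. In the range $(*)$,
\[
\olsrt(\prk)\le R(\lg R)^{1+o(1)}.
\]
For $k=3$, fixed $t$, and $m\to\infty$, we have
$\olsrt(\prk)\le R(\lg R)^{1+\frac1{t-1}+o(1)}$.
\end{thm}

\begin{proof}
Builder adds vertices from left to right. For each new vertex, Builder applies
Lemma~\ref{search} with $j=0$, where $x$ is the down-set of elements of $Q_k$
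reached by earlier vertices. Each application wins or enlarges $x$, so
$(q_k+1)c_0$ rounds suffice. This is the first bound.

Since $t^2\ln m+1\le(q_1+1)^3$, Lemma~\ref{growth} shows that in the range $(*)$
the bound is $RL^{1+o(1)}$, which equals $R(\lg R)^{1+o(1)}$. For the last
statement, use $q_2=m^t$ and $\lg R\ge m^{t-1}/t$.
\end{proof}

\section{The hypergraph case: Painter's strategy}\label{sec:painter}

Painter keeps for each vertex in use a nonempty set of {\it options} in $Q_k$.
Options may be discarded but are never added. For vertices $u<v$, an element
$p\in Q_{k-1}$ {\it separates} $u$ and $v$ if it lies in every option of $v$ and
in no option of $u$. Our first lemma adapts the coloring used in~\cite{MS,PPW}.

\begin{lem}\label{color}
Painter can avoid a monochromatic $\prk$ as long as, whenever an edge is played,
Painter can name a separating element for each pair of consecutive vertices in it.
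\end{lem}

\begin{proof}
Let $f(uv)$ be the first element named for the pair $uv$. Call a tuple
{\it complete} if $f$ is defined on all its consecutive pairs. Obtain $Y^-$ and
$Y^+$ from a tuple $Y$ by deleting its last and its first vertex, respectively. If
$uvw$ is complete, then any remaining option of $v$ is a down-set containing
$f(uv)$ but not $f(vw)$. Hence complete triples $Y$ satisfy
\begin{equation}\label{ngeq}
f(Y^-)\not\ge f(Y^+).
\end{equation}
Suppose that $3\le j\le k$ and that \eqref{ngeq} holds for complete $j$-tuples.
For such a tuple $Y$, let $f(Y)\in Q_{k-j+1}$ be the first element of
$f(Y^+)-f(Y^-)$ in a fixed order. If $Z$ is a complete $(j+1)$-tuple and
$W=(Z^-)^+$, then the down-set $f(W)$ contains $f(Z^-)$ but not $f(Z^+)$. Thus
\eqref{ngeq} also holds for $(j+1)$-tuples.

Each edge now has a permanent label in $Q_1$, and Painter colors it by the chain
containing that label. By~\eqref{ngeq}, labels strictly increase along a
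monochromatic monotone tight path. Such a path has at most $m-1$ edges.
\end{proof}

The main task is to separate many vertices that arrive in an unknown order. We
treat it first as an abstract problem. It resembles on-line labeling
(see~\cite{BKS}), except that labels may be refined but never changed.

\begin{defn}
Vertices arrive one at a time, at distinct positions chosen by an adversary. An
{\it $(M,H,e)$-scheme} puts each arriving vertex $v$ permanently into a
{\it slot}. It gives $v$ an {\it index} $\iota(v)$ from a set of size $M$ and a
{\it height} $\phi(v)\in\{0,\dots,H-1\}$, both depending only on the slot. It also
gives $v$ sets $a(v)\esub b(v)\esub[e]$. Later it may enlarge $a(v)$ or shrink
$b(v)$, keeping $a(v)\esub b(v)$. After each arrival, any vertices $u<v$ in
different slots must satisfy
\begin{equation}\label{rule}
\iota(u)\ne\iota(v),\qquad\text{or}\qquad\phi(u)<\phi(v),\qquad\text{or}\qquad
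a(v)\not\esub b(u).
\end{equation}
The scheme {\it accepts $n$ vertices with load $w$} if it does this for any $n$
arrivals while putting at most $w$ vertices in each slot.
\end{defn}

We aim to accept nearly $MH2^ew$ vertices. The factor $H$ is the difficulty, since
heights are fixed on arrival. Fix an integer $g\ge2$, and let $h=2^{g^2}$ and
$d=g2^g$. The next lemma gains the factor $h$ while losing only $2^{4g}$.

\begin{lem}\label{step}
There is an integer $C$, depending only on $g$, with the following property. If
$w$ and $T$ are positive integers with $T\ge2\lg(4w)$, then some $(CT,h,d)$-scheme
accepts $\kappa w$ vertices with load $w$, where $\kappa=2^{-4g}CTh2^d$.
\end{lem}

\begin{proof}
We group the vertices into nodes, arrange the nodes on tracks, and give labels to
the nodes on each track from a fixed list.

\smallskip
{\bf The list.}
Identify $[d]$ with $\{0,\dots,g-1\}\times\{0,\dots,2^g-1\}$. Give $(i,j)$ the
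value $2j\cdot2^{gi}$, and let $\omega(a)$ be the total value of a set $a$. For
$0\le\phi<h$, write $\phi=\sum_ij_i2^{gi}$ in base $2^g$, and let
$G_\phi=\{(i,j_i)\colon 0\le i<g\}$. Thus $\omega(G_\phi)=2\phi$.

Consider the triples $(\phi,a,b)$ such that $|a|=\FL{(d-g)/2}$,
$a\cap G_\phi=\emptyset$, and $b=a\cup G_\phi$. Their number $\Lambda$ is at least
$h2^{d-g}/d$. List them in nondecreasing order of $\omega(a)+\phi$, which equals
$\omega(b)-\phi$. If $(\phi,a,b)$ precedes $(\phi',a',b')$, then
\begin{equation}\label{list}
a'\esub a\ \text{ implies }\ \phi<\phi',\qquad\text{and}\qquad
b\esub b'\ \text{ implies }\ \phi'<\phi.
\end{equation}
Indeed, each inclusion forces equality, and a triple is determined by $\phi$
together with either of its sets.

\smallskip
{\bf Nodes.}
We grow a binary tree of open intervals, called {\it nodes}, with root $\mathbb R$.
An arriving vertex {\it belongs} to the leaf that contains it at that time. When
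$w$ vertices belong to a leaf $I$, we split $I$ as follows. A vertex lying in $I$
has weight $(3/2)^i$ if it belongs to the node $i$ generations above $I$. Delete
from $I$ the position of a vertex that is a weighted median. The two remaining
open intervals are the children of $I$, and each carries at most half the weight.

By induction, the total weight in a node never exceeds
$w+\frac32\cdot\frac12\cdot4w=4w$. Since $(3/2)^T>4w$, no vertex belonging to $I$
lies in a node $T$ or more generations below $I$. Say that an interval $J$
{\it avoids} $I$ if $J$ is disjoint from $I$ or is contained in such a descendant
of $I$. In that case $J$ contains no present or future vertex belonging to $I$.

Order the nodes by time of creation, with left children first. No node contains an
endpoint of an earlier node. With $\kappa w$ vertices, at most $1+2\kappa$ nodes
are created.

\smallskip
{\bf Tracks.}
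Each node is appended to a {\it track} when it is created. When we append a node
to a track whose last node is $I$, we must name an interval that avoids $I$ and
contains the new node and all later nodes of that track.

Let $K=10\Lambda$ and $M_i=TK^{2(i-1)}$. Let $n_1=M_1$ and
$n_{i+1}=M_{i+1}+(K^2-5K)n_i$. We describe a procedure $A_i$ that places the first
$n_i$ nodes of any subsequence of the nodes on $M_i$ tracks, with at most $i$
nodes on each. Procedure $A_1$ puts one node on each track.

Procedure $A_{i+1}$ begins by putting one node on each of its $M_{i+1}$ tracks. It
sorts the $2M_{i+1}$ endpoints of these nodes, with multiplicity. Cutting the line
at suitable endpoints yields at most $K$ open {\it zones}, each containing at most
$2M_{i+1}/K=2KM_i$ endpoints. Every later node lies in one zone.

Call a track {\it bad} for a zone $J$ if its first node has an endpoint in $J$ or
is among the $T$ smallest first nodes containing $J$. At most $(2K+1)M_i$ tracks
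are bad for $J$. Since nodes containing $J$ are nested, $J$ avoids the first node
of every other track.

On the later nodes in each zone $J$, run copies of $A_i$ one after another,
starting each only when it is needed. Each copy continues $M_i$ tracks that are
not bad for $J$ and have not been taken by any other copy. The interval named for
the first nodes of these tracks is $J$. A copy can be started unless at least
$K^2-2K-1$ copies have already been started. At most $K$ of those are unfinished,
so by that time at least $n_{i+1}$ nodes have been placed. This completes the
description of $A_{i+1}$.

Since $n_{i+1}/M_{i+1}=1+(1-\frac1{2\Lambda})n_i/M_i$, induction gives
$n_i\ge iM_i/2$ for $i\le\Lambda$. Let $C=K^{2(\Lambda-1)}$, so that
$M_\Lambda=CT$. Using $6g\le4^g$, we obtain
\[
n_\Lambda\ge CTh2^{d-g}/(2d)\ge3\kappa\ge1+2\kappa.
\]
Hence $A_\Lambda$ places all the nodes on $CT$ tracks, with at most $\Lambda$ on
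each.

\smallskip
{\bf The scheme.}
The vertices belonging to a node $I$ form a slot, whose index is the track of $I$.
If $I$ is the $j$th node on its track and $(\phi,a,b)$ is the $j$th triple in the
list, then these vertices receive height $\phi$ and the sets $a$ and $b$. Once an
interval $J$ has been named for $I$, each present or future vertex $u$ belonging
to $I$ is to the left or to the right of $J$. In the first case we set
$a(u)=b(u)=a$, and in the second we set $a(u)=b(u)=b$.

Let $v$ belong to a later node on the same track, with triple $(\phi',a',b')$.
Note that $v\in J$. If $u<v$ and $a(v)\esub b(u)$, then $a'\esub a$. If $v<u$ and
$a(u)\esub b(v)$, then $b\esub b'$. In both cases \eqref{list} yields
\eqref{rule}.
\end{proof}

\begin{lem}\label{iterate}
Fix $g$, and let $L\to\infty$. There are $M,H,e$ with $L/h\le H\le L$ and
$\lg(M2^e)=(1+o(1))(\lg L)^2/g^2$ such that, for $1\le w\le2^L$, some
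$(M,H,e)$-scheme accepts at least $L^{-4/g}MH2^ew$ vertices with load $w$.
\end{lem}

\begin{proof}
Schemes can be composed. Suppose that an $(M_1,H_1,e_1)$-scheme accepts $n_1$
vertices with load $n_2$, and an $(M_2,H_2,e_2)$-scheme accepts $n_2$ vertices
with load $w$. Run a separate copy of the second in each slot of the first. Give a
vertex the pair of its slots, the pair of its indices, the height
$H_2\phi_1+\phi_2$, and the disjoint unions of its sets. Now \eqref{rule} follows
from the first scheme when the first slots differ, and from the second otherwise.
We obtain an $(M_1M_2,H_1H_2,e_1+e_2)$-scheme accepting $n_1$ vertices with load
$w$.

Let $T=8L$ and $s=\FL{(\lg L)/g^2}$. Compose the schemes of Lemma~\ref{step} with
loads $w,\kappa w,\dots,\kappa^{s-1}w$. Since $\kappa^s=2^{O((\lg L)^2)}$, these
loads are at most $2^{2L}$, so $T$ is large enough. We obtain $M=(8CL)^s$,
$H=h^s$, and $e=ds$. The number of vertices accepted is
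$\kappa^sw=2^{-4gs}MH2^ew$, and $2^{4gs}\le L^{4/g}$.
\end{proof}

To use a scheme in $Q_k$, we need many Boolean cubes that are aligned with one
another.

\begin{defn}
A {\it $D$-frame} is a family $X\esub Q_k$ together with elements
$p_1(x),\dots,p_D(x)$ of $Q_{k-1}-x$ for each $x\in X$, satisfying two conditions.
First, $x[c]=x\cup\{p_i(x)\colon i\in c\}$ is a down-set for each $c\esub[D]$.
Second, $x[c]\esub x'[c']$ implies $x\esub x'$ and $c\esub c'$.
\end{defn}

\begin{lem}\label{embed}
Fix $g$. For large $L$ there is an integer $D$ with $1\le D\le2(\lg L)^2/g^2$ and
the following property. Let $X$ be a $D$-frame, and let $1\le w\le|X|$. Painter
can put up to $L^{-5/g}2^Dw$ arriving vertices into slots of size at most $w$.
Suppose that each vertex $v$ then receives an element $x_v\in X$ not yet used in
its slot. Painter can give each $v$ options of the form $x_v[c]$ so that any two
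of these vertices are separated.
\end{lem}

\begin{proof}
Use the scheme of Lemma~\ref{iterate}. Let $D'$ be the least integer with
$\binom{D'}{\FL{D'/2}}\ge M(2L+1)$, and let $D=e+D'$. By minimality,
$2^{D'}\le6D'ML$. Hence for large $L$ we have $D\le2(\lg L)^2/g^2$, and the scheme
accepts at least $L^{-4/g}2^Dw/(6hD')\ge L^{-5/g}2^Dw$ vertices.

For all indices $\iota$ and all integers $j$ with $|j|\le L$, choose distinct sets
$\sigma(\iota,j)\esub[D]-[e]$ of size $\FL{D'/2}$. The options of $v$ are the
down-sets
\[
x_v\bigl[\sigma(\iota(v),|x_v|-\phi(v))\cup c\bigr]\qquad\text{with}\quad
a(v)\esub c\esub b(v).
\]
If $u<v$ are not separated, then the smallest option of $v$ is contained in the
largest option of $u$. By the definition of a frame, $x_v\esub x_u$,
$a(v)\esub b(u)$, and the two sets $\sigma$ are equal. Thus $\iota(u)=\iota(v)$
and $\phi(u)-\phi(v)=|x_u|-|x_v|\ge0$. By~\eqref{rule}, $u$ and $v$ share a slot.
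Now $\phi(u)=\phi(v)$, so $x_u=x_v$, a contradiction.
\end{proof}

An element $p\in Q_{k-1}$ is {\it free} in a down-set $x$ if both $x\cup\{p\}$ and
$x-\{p\}$ are down-sets. Equivalently, $x$ contains all lower covers of $p$ and no
upper cover of $p$. The free elements of an antichain $F$ can be added or deleted
independently, and doing so does not change which elements of $F$ are free.

\begin{lem}\label{frame}
Let $k\ge3$ and $n=q_{k-2}+1$. If $32Dn^6\le L$, then some $D$-frame $X$ satisfies
$2^D|X|\ge q_k/(64Dn^7)$.
\end{lem}

\begin{proof}
Choose $x\in Q_k$ uniformly at random, and let $\pi_p$ be the probability that $p$
is a maximal element of $x$. The maximal elements determine $x$, and the binary
entropy of $\pi_p$ is at most $2\sqrt{\pi_p}$. By Lemma~\ref{growth} and the
subadditivity of entropy,
\[
L/n\le\lg q_k\le2\sum_p\sqrt{\pi_p}\le2\Bigl(L\sum_p\pi_p\Bigr)^{1/2}.
\]
Hence on one of the $n$ ranks of $Q_{k-1}$ the numbers $\pi_p$ sum to at least
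$L/(4n^3)$. That rank has at least $8Dn^3$ elements. Let $F$ consist of the
$8Dn^3$ elements in it with the largest $\pi_p$; these probabilities sum to at
least $2D$. Maximal elements are free, so with probability at least $1/(8n^3)$ at
least $D$ elements of $F$ are free.

Let $N$ be the set of upper and lower covers of elements of $F$. Each element of
$Q_{k-1}$ has fewer than $n$ such neighbors, so $|N|<8Dn^4$. Hence some family
$\mathcal Y$ of at least $q_k/(64Dn^7)$ down-sets consists of all $x$ having at
least $D$ free elements in $F$ and a given value of $|x\cap N|$. For
$x\in\mathcal Y$, let $p_1(x),\dots,p_D(x)$ be the first $D$ free elements of $F$
in a fixed order. Let $X$ be the set of $x\in\mathcal Y$ containing none of them,
so $2^D|X|=|\mathcal Y|$.

If $x[c]\esub x'[c']$, then $x\cap N=x'\cap N$, since these sets are nested and
have equal size. Thus $p_i(x)=p_i(x')$ for all $i$, which yields $x\esub x'$ and
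$c\esub c'$.
\end{proof}

\begin{thm}\label{lower}
In the range $(*)$, we have $\olsrt(\prk)\ge R(\lg R)^{-o(1)}$.
\end{thm}

\begin{proof}
Fix $g$, and take $D$ from Lemma~\ref{embed}. By Lemmas~\ref{growth}
and~\ref{frame}, there is a $D$-frame $X$ with $2^D|X|\ge RL^{-o(1)}$. Apply
Lemma~\ref{embed} with $w=|X|$, so that an unused $x_v$ is always available. By
Lemma~\ref{color}, Painter survives until more than $RL^{-5/g-o(1)}$ vertices have
been used. Each round uses at most $k$ new vertices, $\lg R=L^{1-o(1)}$, and $g$
is arbitrary.
\end{proof}

\section{Sharpness of the exponent}\label{sec:sharp}

Theorem~\ref{lower} counts only vertices. To match Theorem~\ref{upper}, Painter
must make Builder spend about $\lg R$ edges on a vertex before that vertex enters
the scheme. This is possible when many down-sets have nearly the same free
elements. The layered induction at the end of the proof is modeled on the analysis
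of balanced allocations by Azar, Broder, Karlin, and Upfal~\cite{ABKU}.

\begin{thm}\label{flat}
Fix $k\ge2$, and let $L\to\infty$. Suppose that $Q_{k-1}$ contains an antichain
$F$ of size $L^{1-o(1)}$ such that, in at least $q_kL^{-o(1)}$ of its down-sets,
all but at most $|F|/(\lg L)^3$ elements of $F$ are free. Then
$\olsrt(\prk)\ge RL^{1-o(1)}$.
\end{thm}

\begin{proof}
Fix a large $g$, and take $D$ from Lemma~\ref{embed}. Let $\mathcal Y$ be the
family of all down-sets with the stated property. Since $D=o((\lg L)^3)$,
averaging gives a $D$-set $F_0\esub F$ that is entirely free in at least half the
members of $\mathcal Y$. Choose $F_1\esub F-F_0$ of size $s=\FL{|F|/4}$. Call $x$
{\it balanced} if $s/4\le|x\cap F_1|\le3s/4$.

Let $X$ consist of the balanced members of $\mathcal Y$ in which all elements of
$F_0$ are free and absent. Using the elements of $F_0$ as $p_1,\dots,p_D$ makes $X$
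a $D$-frame. Almost all choices for the free elements of $F_1$ yield a balanced
set, so $2^D|X|\ge RL^{-o(1)}$.

Partition $X$ into {\it bins} according to $x\cap F_1$. There are at most $2^s$
bins. Each has at least $2^{5s/2}$ members, because the free elements of
$F-F_0-F_1$ can be changed at will. Let
\[
\nu=\CL{3(\lg L)/g},\qquad w=\FL{L^{-1/g}|X|},\qquad
n=\FL{2^D|X|L^{1-17/g}},\qquad N=2^D|X|L.
\]
We show that Painter survives $n$ rounds with probability $1-o(1)$. Since $g$ is
arbitrary, this proves the theorem. At most $N$ vertices appear in $n$ rounds.

\smallskip
{\bf Painter's strategy.}
For each of the first $N$ vertices, Painter draws $\nu$ independent uniform
{\it samples} from $X$. The {\it bins of $v$} are those containing its samples.
Initially $v$ is {\it light}, and its options are all $x[c]$ with $x$ in a bin of
$v$. Later $v$ may be {\it promoted}. At that time it enters the scheme of
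Lemma~\ref{embed}, with $x_v$ taken from one of its bins by a rule given below.
Promotion only discards options.

When a pair $u<v$ needs a separating element and at least one of its vertices is
light, Painter chooses $p\in F_1$ subject to two conditions.

\smallskip
(A) At each light vertex of the pair, $p$ is free in all samples and has not been
probed.

(B) If $u$ is promoted, then $p\notin x_u$; if $v$ is promoted, then $p\in x_v$.

\smallskip\noindent
Painter {\it probes} $p$ by inspecting which samples of the light vertices in the
pair contain it. This is repeated until $p$ separates the pair or both vertices
are promoted. In the latter case Lemma~\ref{embed} separates them. A vertex is
promoted as soon as it has undergone $\FL{s/10}$ probes. Condition (A) excludes at
most $s/10+o(s)$ elements for each light vertex, and (B) excludes at most $3s/4$,
so a suitable $p$ always exists. We stop the game if a promotion cannot be carried
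out.

\smallskip
{\bf Few vertices are promoted.}
Fix Builder's strategy. The play so far is determined by the sets $x-F$ for all
samples $x$, the samples of the promoted vertices, and the outcomes of the probes.
Given this information, the samples of the light vertices are independent. In each
of them the unprobed free elements of $F_1$ are chosen by fair coins, conditioned
on balance. There are at least $0.9s-o(s)$ such coins, so this condition has
probability $1-o(1)$. Thus each sample contains $p$ with probability between $1/3$
and $2/3$.

A probe therefore separates the pair with probability at least
$9^{-\nu}\ge L^{-10/g}$. At most $kn$ pairs need separation, so the expected
number of probes is at most $knL^{10/g}$. The expected number of promotions is
then $O(nL^{10/g}/s)$, which is $o(L^{-5/g}2^Dw)$. With probability $1-o(1)$, the
limit in Lemma~\ref{embed} is not exceeded.

\smallskip
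{\bf Promotion never fails.}
For a set $U$ of bins, let $\mu(U)$ be the fraction of $X$ in these bins. Let
$Z(U)$ count those of the $N$ vertices whose bins all lie in $U$. This variable is
binomial, so $\ex2^{Z(U)}\le e^{\ex Z(U)}$. By Markov's Inequality,
\begin{equation}\label{bins}
Z(U)\le2N\mu(U)^\nu+2^{s+1}
\end{equation}
fails with probability at most $2^{-2^{s+1}}$. There are at most $2^{2^s}$ choices
for $U$, so with probability $1-o(1)$ the bound \eqref{bins} holds for all of
them. Assume that it does.

Let $\ell=\CL{\lg L}+1$. Divide each bin into $\ell$ numbered {\it layers}, each
holding at least a fraction $1/(2\ell)$ of the bin and hence at least $2^{2s}$
members. Among the elements in the bins of $v$ that are unused in its slot, let
$x_v$ be the first one in the lowest possible layer.

Fix a slot. Let $z_i|X|$ be the number of its vertices that, when promoted, find
layers $1,\dots,i-1$ used up in all their bins. Thus $z_i\le z_1\le L^{-1/g}$.
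Only these vertices use layer $i$, so the set $U_i$ of bins whose $i$th layer
becomes used up satisfies $\mu(U_i)\le2\ell z_i$. By~\eqref{bins},
\[
z_{i+1}\le2^{D+1}L(2\ell z_i)^\nu+2^{s+1}/|X|.
\]
We have $D\le2(\lg L)^2/g^2$, while
$(2\ell)^\nu z_i^{\nu-2}\le2^{-(3-o(1))(\lg L)^2/g^2}$. Hence the first term is at
most $z_i^2/2$, and $z_{i+1}\le\max\{z_i^2,\,2^{s+2}/|X|\}$.

Since $z_1^{2^{\ell-1}}\le L^{-L/g}\le2^{-L}\le1/|X|$, we conclude that
$z_\ell|X|\le2^{s+2}<2^{2s}$. Thus the last layer of a bin is never used up, and
$x_v$ always exists. Lemma~\ref{color} now completes the proof.
\end{proof}

To verify the hypothesis for $k=3$ and $m=2$, we use a weak form of the
description of typical antichains from the solution of Dedekind's problem.

\begin{thm}[Korshunov~\cite{K1}; see also~\cite{K2,JMP}]\label{kor}
As $t\to\infty$, all but a fraction $o(1)$ of the antichains of subsets of $[t]$
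lie in three consecutive ranks, the middle one of which has maximum size, and have
at most $2^{2t/3}$ elements outside that middle rank.
\end{thm}

\begin{cor}\label{sharp}
If $m=2$, $k\in\{2,3\}$, and $t\to\infty$, then $\olsrt(\prk)=R(\lg R)^{1+o(1)}$.
\end{cor}

\begin{proof}
For $k=2$, the poset $Q_1$ is an antichain of size $L=t$, and all its elements are
always free. Theorem~\ref{flat} gives the lower bound, and~\cite{PPW} gives the
upper bound $t2^{t+1}$.

For $k=3$, the upper bound is Theorem~\ref{upper}. Here $Q_2$ is the lattice of
subsets of $[t]$, and $L=2^t$. At most two ranks have maximum size. Hence one of
them, $F$, is the middle rank in Theorem~\ref{kor} for the antichain of maximal
elements of a fraction $\frac12-o(1)$ of the down-sets $x$.

Choose such an $x$ at random, and condition on its set $E$ of maximal elements
outside $F$. Its maximal elements in $F$ form a uniformly random subset of the set
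$F'$ of elements of $F$ incomparable to all of $E$. Note that $|F-F'|\le t|E|$. An
element of $F$ that is not free lies below an element of $E$ or covers an element
$y\notin x$. At most $t^2|E|$ elements $y$ in the rank below $F$ have an upper
cover outside $F'$. Every other such $y$ has at least $t/2$ upper covers in $F'$,
so it is missing from $x$ with probability at most $2^{-t/2}$.

The expected number of elements of $F$ that are not free is therefore
$O(t^32^{2t/3})$, which is $o(|F|/t^3)$. By Markov's Inequality, the hypothesis of
Theorem~\ref{flat} holds.
\end{proof}

\begin{remark}
In the range $(*)$, Theorems~\ref{upper} and~\ref{flat} give
$\olsrt(\prk)=R(\lg R)^{1+o(1)}$ whenever the hypothesis of Theorem~\ref{flat}
holds. For $k=3$, recent work on antichains in products of chains~\cite{JPS,Ash}
suggests that it holds for every fixed $m$ as $t\to\infty$, but we have not proved
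this. For $k\ge4$ we know of no comparable description of a typical down-set of
$Q_{k-1}$, and a factor $(\lg R)^{1+o(1)}$ remains between our unconditional
bounds. For graphs with $t$ fixed, we do not know whether the factor $\log m$ in
the upper bound is needed.
\end{remark}

\end{document}
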